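\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\d{\,{\rm d}}
\def\vd{v \cdot \nabla}
\def\vn{v \cdot n}
\def\eps{\varepsilon}
\def\ueps{u_\eps}
\def\weps{w_\eps}
\def\meps{m_\eps}
\def\R{\mathcal{R}}
\def\V{\mathcal{V}}
\def\dR{{\partial \R}}
\def\G{\Gamma}
\def\RR{\mathbb{R}}
\def\VV{\mathbb{V}}
\def\HH{\mathcal{H}^2}
\def\div{\operatorname{div}}
\def\capa{\operatorname{cap}}
\def\dist{\operatorname{dist}}
\def\loc{{\rm loc}}
\newcommand{\step}[1]{\par\smallskip\noindent{\em Step #1:}}

\begin{document}
\title[Diffusion asymptotics in rough domains]{Sharp geometric conditions for the diffusion limit of linear transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in which domains the diffusion approximation of stationary linear transport is valid. Suppose that the boundary has $\sigma$-finite area and that the scattering coefficient is Lipschitz near it. We prove that the approximation, with the Milne boundary condition, holds for all bounded velocity dependent inflow data if, and only if, harmonic measure is absolutely continuous with respect to area. This includes all Lipschitz domains. For vanishing inflow data and merely measurable coefficients, we identify the limit in every bounded open set and characterize uniform convergence. In domains with continuous boundary the condition is Wiener's criterion, which answers a question of Egger and Schlottbom.
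\end{abstract}

\maketitle

\section{Introduction}

\noindent
We consider the stationary transport problem in diffusive scaling,
\begin{align}
 \vd \ueps + \eps\gamma \ueps &= \tfrac{\sigma}{\eps} (K-I) \ueps + \eps f && \text{in } \R \times \V, \label{eq:rte1}\\
 \ueps &= g && \text{on the inflow boundary}. \label{eq:rte2}
\end{align}
The set $\R\subset\RR^3$ is open and bounded, $\V$ is the unit sphere with its uniform probability measure, and $\eps$ is the mean free path. The coefficients $\sigma,\gamma$ and the source $f$ depend on position only. The inflow datum $g=g(x,v)$ is of order one and may depend on the velocity. The model case is isotropic scattering,
\begin{align}\label{eq:iso}
 Ku=\int_\V u \d v=:\bar u .
\end{align}
For this case, matched asymptotic expansions \cite{BLP,LK} predict that $\ueps$ tends to the solution of
\begin{align}
 -\div\big(\tfrac{1}{3\sigma}\nabla u_0\big)+\gamma u_0&=f &&\text{in }\R, \label{eq:da1}\\
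 u_0=M_ng&:=\sqrt3\int_{\vn>0}(\vn)\,H(\vn)\,g \d v &&\text{on }\dR. \label{eq:da2}
\end{align}
Here $n$ is the \emph{inner} normal, $H$ is Chandrasekhar's function \cite{Ch}, and $M_ng$ is the state at infinity of the half-space, or Milne, problem. The prediction rests on the assumption that the boundary is flat on the scale $\eps$. This assumption fails for rough boundaries, where $n$, and hence $M_ng$, may be nowhere continuous even if $g$ is smooth.

Egger and Schlottbom \cite{ES} asked how little regularity the diffusion approximation needs. They proved $L^2$ convergence for Lipschitz domains and measurable coefficients when the inflow data vanish in the limit, and they left open whether the convergence is uniform. We give necessary and sufficient conditions on the domain, both for general inflow data and for uniform convergence. With $\HH$ denoting the two-dimensional Hausdorff measure, our main result reads as follows.

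\begin{theorem}\label{thm:main}
Let \eqref{eq:iso} hold, let $f$ be bounded, and let $\sigma,\gamma$ be measurable with $0<c\le\sigma\le c^{-1}$ and $0\le\gamma\le c^{-1}$.\\
(i) Assume that $\dR$ has $\sigma$-finite $\HH$ measure and that $\sigma$ is Lipschitz continuous near $\dR$. If the harmonic measure of $\R$ is absolutely continuous with respect to $\HH$, then for every bounded Borel function $g$ the problem \eqref{eq:da1}--\eqref{eq:da2} has a unique bounded solution $u_0$, and
\begin{align*}
 \ueps\to u_0\quad\text{in } L^\infty_\loc(\R\times\V)\text{ and in }L^p(\R\times\V),\ p<\infty .
\end{align*}
If it is not absolutely continuous, then there is a bounded Borel function $g$, independent of $v$, for which $\ueps$ does not converge to the Perron solution of \eqref{eq:da1}--\eqref{eq:da2}.\\
(ii) Assume that $g=0$ and that $\R$ is locally the region above the graph of a continuous function. Let $u_0\in H_0^1(\R)$ solve \eqref{eq:da1}. Then
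\begin{align*}
 \|\ueps-u_0\|_{L^\infty(\R\times\V)}\to0
\end{align*}
holds for every bounded $f$ if, and only if, all points of $\dR$ satisfy Wiener's criterion.
\end{theorem}

In (i), condition \eqref{eq:da2} is understood as a one-sided approximate limit at almost every point with respect to harmonic measure. The two faces of a crack thus receive different values. Every Lipschitz domain satisfies the conditions in both parts, in the first by Dahlberg's theorem \cite{Da}. Part (i) also covers the chord-arc domains of \cite{DJ}, and it requires no cone condition or thickness of the complement. Theorems~\ref{thm:zero} and \ref{thm:inflow} below are more general. They allow anisotropic scattering, and the former identifies the limit in \emph{every} bounded open set.

We briefly compare this with earlier work. The diffusion limit in smooth domains goes back to \cite{BSS,BLP}. Wu and Guo \cite{WG} showed that the flat boundary layer is not uniformly accurate in a disk, and corrected expansions in smooth convex domains followed; see \cite{Wu}. For velocity dependent inflow data, Dematt\`e and Vel\'azquez \cite{DV} prove locally uniform convergence in strictly convex $C^3$ domains with a variable coefficient. Guo and Wu \cite{GW} prove $L^2$ convergence in general $C^3$ domains for data with three spatial derivatives. The closest result for non-smooth boundaries is that of Ouyang and Wu \cite{OW}, who treat planar polygons. The papers \cite{GW,OW,Wu} construct explicit layers and obtain rates, which we do not. To our knowledge, the boundary condition \eqref{eq:da2} had not been justified in general Lipschitz or even $C^1$ domains. The energy methods of \cite{BBGS,BGPS,ES} need little regularity, but they yield neither \eqref{eq:da2} nor uniform convergence.

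Our proof does not construct a boundary layer. It relies on three estimates that are uniform in $\eps$. The first is a local maximum principle for measurable coefficients, proved by Moser's iteration \cite{Mo}. As for kinetic Fokker--Planck equations \cite{GIMV}, averaging in velocity supplies the gain of integrability. The second is a kinetic counterpart of Dahlberg's theorem, which bounds the flux of particles through a Lipschitz boundary in $L^2$. We deduce it from an $O(\eps^{1/2})$ error estimate, an idea taken from Shen's work on elliptic homogenization \cite{Sh}. With this bound, the Milne problem appears as a weak limit at almost every boundary point. The third estimate bounds the flux into an arbitrary obstacle by its capacity. It shows that, near a typical point for harmonic measure, the parts of the boundary off a single graph can be neglected. The graphs are provided by the rectifiability theorem of Azzam, Hofmann, Martell, Mayboroda, Mourgoglou, Tolsa, and Volberg \cite{AHM}.

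\bigskip

Sections~\ref{sec:notation} and \ref{sec:prelim} contain the notation, the assumptions, and some classical facts. The local maximum principle is proved in Section~\ref{sec:apriori} and is applied to vanishing inflow data in Section~\ref{sec:zero}. Section~\ref{sec:boundary} is devoted to the two boundary estimates, and Section~\ref{sec:inflow} to general inflow data. We close with two examples and some open questions.

\section{Notation}\label{sec:notation}

\noindent
Throughout we assume that
\begin{itemize}
 \item[(A1)] $\R\subset\RR^3$ is a bounded open set, and $\V$ is the unit sphere with normalized surface measure $\d v$.
\end{itemize}
The letter $U$ stands for any bounded open set. Functions on $U$ are extended by zero, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(U\times\V)$. We omit the factor $\V$ in norms, write $\bar u$ for the velocity average, and set $u^\perp=u-\bar u$. For a ball $B=B(x,r)$ we put $tB=B(x,tr)$, and $B_r=B(0,r)$. The capacity of a compact set $F\subset\overline B$ is
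\begin{align*}
 \capa(F)=\inf\{\|\nabla h\|^2: h\in C_c^\infty(2B),\ h\ge1\text{ on }F\}.
\end{align*}
The notation $a\preceq b$ means $a\le Cb$. Unless stated otherwise, $C$ depends only on the constant $c$ below and on a bound for the diameter of the open set, and $\eps$ is small in terms of the same quantities.

Since $\partial U$ need not have a normal, boundary values are taken along lines; compare \cite{EGMV}. An oriented line is given by $v\in\V$ and a point $y$ of the plane orthogonal to $v$, and lines are measured by $\d y\d v$. A \emph{chord} of $U$ is a component of the intersection of $U$ with a line. It has an initial and a terminal point on $\partial U$. For almost every line, a function in the Hilbert space
\begin{align*}
 \VV(U)=\{u\in L^2(U\times\V):\vd u\in L^2(U\times\V)\}
\end{align*}
is absolutely continuous on the closure of each chord. Statements about chords are always meant for almost every line. The inflow measure $\lambda_U$ on $\partial U\times\V$ is defined by
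\begin{align*}
 \int h\d\lambda_U=\iint\sum_{\text{chords}}h(\text{initial point},v)\d y\d v .
\end{align*}
For a Lipschitz domain, $\d\lambda_U=(\vn)^+\d\HH\d v$. Similarly, $|u|_+^2$ denotes the integral over all lines of the sum of $u^2$ at the terminal points. Condition \eqref{eq:rte2} means that $\ueps=g$ at the initial points of the chords.

\section{Assumptions and preliminaries}\label{sec:prelim}

\noindent
We assume that, for some constant $c>0$,
\begin{itemize}\parskip1ex
 \item[(A2)] $\sigma,\gamma$ are measurable on $\RR^3$ with $c\le\sigma\le c^{-1}$ and $0\le\gamma\le c^{-1}$,
 \item[(A3)] $Ku(v)=\int_\V k(v,v')u(v')\d v'$ with $k$ symmetric, $c\le k\le c^{-1}$, and $K1=1$.
\end{itemize}
Then $((I-K)u,u)\ge c\|u^\perp\|^2$. Equation \eqref{eq:rte1} takes the form $T_\eps\ueps=f$ with
\begin{align*}
 T_\eps=\eps^{-1}\vd+\eps^{-2}\sigma(I-K)+\gamma .
\end{align*}
The assumptions are preserved by rigid motions and reflections. They are also preserved by the dilation $x\mapsto x/r$ with $r\le1$, which turns $\eps,\gamma,f$ into $\eps/r,r^2\gamma,r^2f$.

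Integration along chords converts the transport problem in $U$ into a fixed point equation for a positive operator whose norm on $L^\infty$ is at most $1-\exp(-\operatorname{diam}U/(c\eps))$. For bounded data there is therefore a unique bounded solution. It depends monotonically on the data, and it is bounded by $\sup|g|$ if $f=0$. If $u\in\VV(U)$, $h=h(x)$ is smooth, and $hu$ vanishes at initial points, then integration by parts gives
\begin{align}\label{eq:energy}
 \frac{c^2}{\eps^2}\|hu^\perp\|^2+\frac1{2\eps}|hu|_+^2\le(T_\eps u,h^2u)+\frac2\eps\|hu^\perp\|\,\|u\nabla h\| .
\end{align}
Here we used that $(u^2,h\,\vd h)=(u^\perp(u+\bar u),h\,\vd h)$, because $\int_\V v\d v=0$.

The adjoint $T_\eps^*$ is obtained by changing the sign of $\vd$. All results for $T_\eps$ carry over to it by the substitution $v\mapsto-v$. For $\phi\in L^\infty(U)$, let $\weps^{U,\phi}$ be the solution of $T_\eps^*w=\phi$ in $U$ that vanishes at terminal points, and set
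\begin{align*}
 \meps^{U,\phi}=\eps^{-1}\weps^{U,\phi}\lambda_U .
\end{align*}
The index $\phi$ is dropped if $\phi=1$. This measure is finite, since for fixed $\eps$ the function $\weps^{U,\phi}$ is bounded on each chord by a multiple of its length. For bounded $u$ with bounded $T_\eps u$, integration by parts on the chords yields
\begin{align}\label{eq:dual}
 (u,\phi)=(T_\eps u,\weps^{U,\phi})+\int u\d\meps^{U,\phi}.
\end{align}
If $U\subset D$ and $\phi\ge0$, then $\weps^{U,\phi}\le\weps^{D,\phi}$ by monotonicity. Hence
\begin{align}\label{eq:mono}
 \meps^{U,\phi}\le\meps^{D,\phi}\qquad\text{on }\partial D\times\V .
\end{align}

Let $b(v)$ be the solution of $(I-K)b=v$ with zero average. It is bounded, because $b=v+Kb$. The diffusion operator is
\begin{align*}
 L=-\div(A\nabla\,\cdot\,)+\gamma,\qquad A=\sigma^{-1}A_0,\qquad A_0=\int_\V b\otimes v\d v .
\end{align*}
The matrix $A_0$ is symmetric and positive definite, and $A_0=I/3$ in the case \eqref{eq:iso}. We use the De Giorgi--Nash--Moser estimates and the potential theory of such operators as presented in \cite{GT,LSW,St}. For $\phi\in L^2(U)$, let $w_0^{U,\phi}\in H_0^1(U)$ solve $Lw=\phi$. Then the distribution
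\begin{align}\label{eq:omega}
 \omega^{U,\phi}=\phi1_U-Lw_0^{U,\phi}\qquad\text{on }\RR^3
\end{align}
is a measure on $\partial U$. It is the $L$-harmonic measure with pole $x$, integrated against $\phi(x)\d x$. In particular, it is nonnegative for $\phi\ge0$, and its total variation is at most $\|\phi\|_{L^1}$. The following is a form of a classical estimate; compare \cite{CFMS}.

\begin{lemma}\label{lem:cfms}
Let $B$ be a ball of radius $r\le1$ and $F=\overline B\setminus U$. Then
\begin{align*}
 \capa(F)\,\sup_Bw_0^U\preceq\omega^U(2B)+r^3 .
\end{align*}
\end{lemma}
\begin{proof}
Write $w=w_0^U$, and let $H\in w+H_0^1(2B)$ solve $\div(A\nabla H)=0$. Then $H\ge0$, and $w\le H+Cr^2$ by \eqref{eq:omega}. Harnack's inequality gives $\sup_Bw\preceq\inf_BH+r^2$. Let $h\in H^1_0(2B)$ and $\mu_F$ be the capacitary potential and measure of $F$ for the matrix $A$. Then $0\le h\le1$ and $\capa(F)\preceq\mu_F(F)$. Since $w=0$ quasi-everywhere on $F$,
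\begin{align*}
 \mu_F(F)\inf_BH\le\int(H-w)\d\mu_F=-(A\nabla w,\nabla h)\le\omega^U(2B)+Cr^3 .
\end{align*}
The claim follows because $\capa(F)\preceq r$.
\end{proof}

We also need two facts about the Milne problem. They are classical \cite{BSS,BLP}, and we include the short proof.

\begin{lemma}\label{lem:milne}
Let $n\in\V$ and $g\in L^\infty(\V)$. The problem
\begin{align*}
 (\vn)\,\partial_tY+(I-K)Y=0\quad\text{for }t>0,\qquad Y(0,v)=g(v)\quad\text{for }\vn>0,
\end{align*}
has a unique bounded solution, and $Y-M_ng$ is square integrable for a constant $M_ng$. This constant is linear and monotone in $g$, it is measurable with respect to parameters, and $M_n1=1$. If
\begin{align}\label{eq:adjmilne}
 -(\vn)\,\partial_tW+(I-K)W=0,\quad W(0,v)=0\text{ for }\vn<0,\quad |W|\le C(1+t),
\end{align}
then $\int_\V(\vn)^+\,W(0,v)\,(g(v)-M_ng)\d v=0$.
\end{lemma}
\begin{proof}
For $g\ge0$, the Neumann series of the integrated equation increases to a solution with $0\le Y\le\sup g$, which is measurable in all parameters. For any bounded solution the flux $\int(\vn)Y\d v$ is constant in $t$. It is minus the derivative of the bounded function $\int(\vn)(b\cdot n)Y\d v$. So the flux vanishes, and the latter integral is a constant, which we write as $(n\cdot A_0n)M_ng$.

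The function $Y_1=Y-M_ng$ then satisfies $|\bar Y_1|\preceq\|Y_1^\perp\|_{L^2(\V)}$. For $Q(t)=\int(\vn)Y_1^2\d v$ we obtain, with some $c'>0$,
\begin{align*}
 Q'=-2((I-K)Y_1,Y_1)_{L^2(\V)}\le-c'\|Y_1\|_{L^2(\V)}^2\le-c'|Q| .
\end{align*}
As $Q$ is bounded, it is nonnegative and decays exponentially. Hence $\int_t^\infty\|Y_1\|^2_{L^2(\V)}\d s$ decays exponentially as well. If $g=0$, then $Q(0)=\int(\vn)Y(0,v)^2\d v\le0$, so that $Y$ is constant and thus zero. This gives uniqueness and $M_n1=1$. Finally, $\int(\vn)WY_1\d v$ is constant in $t$ and tends to zero along a sequence $t\to\infty$. It therefore vanishes at $t=0$.
\end{proof}

For isotropic scattering, $M_n$ is given by the formula in \eqref{eq:da2}; see \cite{BSS,Ch}.

\section{A-priori estimates}\label{sec:apriori}

\noindent
We call a bounded function $w\ge0$ a \emph{subsolution} with constant $F\ge0$ if
\begin{align}\label{eq:sub}
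 \vd w+\eps^{-1}\sigma(I-K)w\le\eps F
\end{align}
in the sense of distributions. Along almost every line, $w$ is then the sum of a Lipschitz function and a nonincreasing function. The chain rule for increasing functions of $w$ thus holds as an inequality.

There are two basic examples. If $T_\eps u=f$ and $a\in\RR$, then $|u-a|$ is a subsolution in $U$ with $F=\sup|f|+|a|/c$. If in addition $u$ vanishes at initial points, then $|u|$ is a subsolution \emph{in all of $\RR^3$} with $F=\sup|f|$. Indeed, extension by zero only creates downward jumps.

\begin{lemma}\label{lem:local}
Let (A2)--(A3) hold, let $B$ be a ball of radius $r$, and let $w$ be a subsolution in $2B$. Then
\begin{align*}
 \|w\|_{L^\infty(B)}\preceq r^{-3/2}\|w\|_{L^2(2B)}+r^2F+\frac\eps r\|w\|_{L^\infty(2B)} .
\end{align*}
\end{lemma}
\begin{proof}
By scaling we take $B=B_1$. We may assume that $\eps$ is small, since the claim is trivial otherwise. After adding the constant $F+\eps\sup w$ to $w$, we have $\inf w\ge\frac\eps2\sup w$, and the right-hand side of \eqref{eq:sub} is at most $\eps w$. It remains to show that $\|w\|_{L^\infty(B_1)}\preceq\|w\|_{L^2(B_2)}$.

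Let $1\le p\le\log(1/\eps)$, $\delta=1/(20p)$, and $1\le\rho\le2-5\delta$. By Jensen's inequality, $W=w^p$ satisfies
\begin{align}\label{eq:W}
 \vd W+\eps^{-1}\sigma(I-K)W\le p\eps W .
\end{align}
We abbreviate $X=p\|W\|_{L^2(B_{\rho+5\delta})}$ and show that $\|W\|_{L^4(B_\rho)}\preceq X$.

\step1
Since $KW\preceq\bar W$, we have $\vd W+\frac c{2\eps}W\preceq\eps^{-1}\bar W$. We integrate this over a segment of length $\delta$. The starting point contributes at most $e^{-c\delta/2\eps}(2/\eps)^p\inf W\le\frac12\inf W$, which can be absorbed. Hence, in $B_{2-\delta}$,
\begin{align}\label{eq:smooth}
 W(x,v)\preceq\frac1\eps\int_0^\delta e^{-cs/2\eps}\,\bar W(x-sv)\d s\qquad\text{and}\qquad\bar W\preceq P*\bar W ,
\end{align}
where $P(y)=\eps^{-1}|y|^{-2}e^{-c|y|/2\eps}1_{|y|<\delta}$. For $1\le q\le4/3$ we have $\|P\|_{L^q}\preceq\eps^{-3(1-1/q)}$.

\step2
We multiply \eqref{eq:W} by $h^2W$, where $h$ is a cutoff between $B_{\rho+4\delta}$ and $B_{\rho+5\delta}$. As in \eqref{eq:energy}, this gives $\|W^\perp\|_{L^2(B_{\rho+4\delta})}\preceq\eps X$. By \eqref{eq:W}, it follows that $\vd W\le G$ with $G\ge0$ and $\|G\|_{L^2(B_{\rho+4\delta})}\preceq X$. For points $x$ and $y=x+sv$ of this ball we thus have
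\begin{align*}
 \bar W(y)-\bar W(x)\le|W^\perp(x,v)|+|W^\perp(y,v)|+\int_0^sG(x+tv,v)\d t .
\end{align*}
We integrate the square of the positive part over $x$ and $y$ with $|x-y|<\eps$. By symmetry in $x$ and $y$,
\begin{align*}
 \iint_{x,y\in B_{\rho+4\delta},\ |x-y|<\eps}|\bar W(x)-\bar W(y)|^2\d x\d y\preceq\eps^5X^2 .
\end{align*}

\step3
Let $W_1$ be a mollification of $\bar W$ at scale $\eps$. By Step~2,
\begin{align*}
 \|W_1\|_{H^1(B_{\rho+3\delta})}\preceq X\qquad\text{and}\qquad\|\bar W-W_1\|_{L^2(B_{\rho+3\delta})}\preceq\eps X .
\end{align*}
The second bound in \eqref{eq:smooth} and the inequalities of Sobolev and Young now yield
\begin{align*}
 \|\bar W\|_{L^4(B_{\rho+2\delta})}\preceq\|P\|_{L^1}X+\|P\|_{L^{4/3}}\,\eps X\preceq X .
\end{align*}
By the first bound in \eqref{eq:smooth}, also $\|W\|_{L^4(B_\rho)}\preceq X$.

\step4
We have shown that $\|w\|_{L^{4p}(B_\rho)}\le(Cp)^{1/p}\|w\|_{L^{2p}(B_{\rho+5\delta})}$. We iterate this for $p=1,2,4,\dots$ as long as $p\le\log(1/\eps)$. The result is $\|w\|_{L^q(B_{3/2})}\preceq\|w\|_{L^2(B_2)}$ for some $q\ge\max\{4,2\log(1/\eps)\}$. Finally, \eqref{eq:smooth} with $p=1$ and H\"older's inequality give $\|w\|_{L^\infty(B_1)}\preceq\eps^{-3/q}\|w\|_{L^q(B_{3/2})}$, and $\eps^{-3/q}\le e^{3/2}$.
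\end{proof}

The $L^2$ parts of the next two lemmas follow the arguments of \cite{BGPS,ES}.

\begin{lemma}\label{lem:global}
Let $T_\eps\ueps=f$ in $U$ with inflow data $g$. Then $\|\ueps\|_{L^\infty}\preceq\sup|f|+\sup|g|$. If $g=0$, then also
\begin{align*}
 \|\ueps\|+\|\vd\ueps\|+\eps^{-1}\|\ueps^\perp\|+\eps^{-1/2}|\ueps|_+\preceq\|f\| .
\end{align*}
\end{lemma}
\begin{proof}
It suffices to consider $g=0$. Poincar\'e's inequality on chords and the equation give
\begin{align*}
 \|\ueps\|\preceq\|\vd\ueps\|\preceq\eps^{-1}\|\ueps^\perp\|+\eps\|\ueps\|+\eps\|f\| .
\end{align*}
Together with \eqref{eq:energy} for $h=1$, this proves the second claim. For the first, apply Lemma~\ref{lem:local} to $|\ueps|$ in a ball containing $U$ and absorb the last term.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $f\in L^\infty(U)$, and let $\ueps$ be uniformly bounded solutions of $T_\eps\ueps=f$ in $U$ for a sequence $\eps\to0$. Then a subsequence converges in $L^\infty_\loc(U\times\V)$ to a continuous function $Z\in H^1_\loc(U)$ which is independent of $v$ and solves $LZ=f$.
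\end{lemma}
\begin{proof}
By \eqref{eq:energy} and the equation, $\eps^{-1}\ueps^\perp$ and $\vd\ueps$ are bounded in $L^2_\loc$. By velocity averaging \cite{GLPS}, a subsequence converges in $L^2_\loc$ to some $Z=Z(x)\in H^1_\loc(U)$. Multiplying the equation by $\eps\sigma^{-1}b$ and averaging, we find
\begin{align}\label{eq:flux}
 \frac1\eps\int_\V v\,\ueps\d v=-\frac1\sigma\int_\V b\,(\vd\ueps+\eps\gamma\ueps)\d v\rightharpoonup-A\nabla Z .
\end{align}
The divergence of the left-hand side is $f-\gamma\bar u_\eps$, so that $LZ=f$. By the theorem of De Giorgi and Nash, $Z$ is continuous. For small balls $B=B(x,r)$, Lemma~\ref{lem:local} applied to $|\ueps-Z(x)|$ yields
\begin{align*}
 \limsup_{\eps\to0}\|\ueps-Z\|_{L^\infty(B)}\preceq\sup_{2B}|Z-Z(x)|+r^2\big(\sup|f|+|Z(x)|\big).
\end{align*}
The right-hand side tends to zero with $r$, and a finite covering completes the proof.
\end{proof}

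\section{Convergence for vanishing inflow data}\label{sec:zero}

\noindent
In this section $g=0$, $f\in L^\infty(\R)$, and only (A1)--(A3) are assumed. We define
\begin{align*}
 H_*(\R)=\{u\in H^1(\R):u=0\text{ at both ends of the chords of }\R\}.
\end{align*}
This space contains $H_0^1(\R)$. Its elements, extended by zero, are absolutely continuous on almost every line and belong to $H^1(\RR^3)$. The two maps that replace $u(x,v)$ by the value of $u$ at the initial or the terminal point of the chord through $x$ are bounded from $\VV(\R)$ to $L^2(\R\times\V)$. Hence $H_*(\R)$ is closed. By Poincar\'e's inequality on chords, there is a unique $u_*\in H_*(\R)$ with
\begin{align}\label{eq:star}
 (A\nabla u_*,\nabla\psi)+(\gamma u_*,\psi)=(f,\psi)\qquad\text{for all }\psi\in H_*(\R).
\end{align}
We call $x_0\in\dR$ \emph{visible} if $\lambda_\R(B(x_0,r)\times\V)>0$ for all $r>0$.

\step1
By Lemmas~\ref{lem:global} and \ref{lem:compact}, a subsequence of $\ueps$ converges weakly in $\VV(\R)$ and locally uniformly to a function $Z=Z(x)$. The first of the two maps above sends $\ueps$ to zero. The second sends it to a function of norm at most $C|\ueps|_+=O(\eps^{1/2})$. Both maps are weakly continuous, so $Z\in H_*(\R)$. Testing the equation with $\psi\in H_*(\R)$ and integrating by parts on each chord, we get
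\begin{align*}
 -\eps^{-1}(\ueps,\vd\psi)+(\gamma\ueps,\psi)=(f,\psi).
\end{align*}
The convergence \eqref{eq:flux} now holds weakly in $L^2(\R)$. Thus $Z=u_*$, and the whole family converges.

\step2
Let $x_0\in\dR$ be invisible. Then there is a ball $B$ around $x_0$ in which, for almost every line, no chord begins or ends. Almost every line that meets the nonempty open set $\R\cap B$ therefore stays in $\R$ throughout $B$. It follows that $B\setminus\R$ is a null set, and then that almost every chord of $B$ lies in $\R$. So $T_\eps\ueps=f$ in $B$, and the convergence is uniform near $x_0$ by Lemma~\ref{lem:compact}.

\step3
Assume that $u_*$ tends to zero at every visible point. For such a point $x_0$ and $B=B(x_0,r)$, we apply Lemma~\ref{lem:local} to the extension of $|\ueps|$ by zero. This gives
\begin{align*}
 \limsup_{\eps\to0}\|\ueps-u_*\|_{L^\infty(B)}\preceq\sup_{\R\cap2B}|u_*|+r^2\sup|f| ,
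\end{align*}
which tends to zero with $r$. By Steps~1 and 2 and the compactness of $\overline\R$, we conclude that $\ueps\to u_*$ in $L^\infty(\R\times\V)$.

\step4
For the converse, fix $\eps$ and put $\eta=\|\ueps-u_*\|_{L^\infty(\R)}$ and $\Lambda=\|\vd\ueps\|_{L^\infty(\R)}$. Let $x_0$ be visible and $B=B(x_0,r)$. Denote by $S$ the set of all $x\in\R\cap B$ for which the chord through $x$ begins in $B$ for a set of directions of positive measure. Then $S$ has positive volume, and $|u_*|\le\eta+2r\Lambda$ almost everywhere on $S$. Every point of $(\R\cap B)\setminus S$ is joined to almost every point of $S$ by a segment in $\R$. Following $\ueps$ along these segments, we find that $|u_*|\le3\eta+4r\Lambda$ in $\R\cap B$. Letting $r\to0$ gives
\begin{align*}
 \limsup_{x\to x_0}|u_*(x)|\le3\,\|\ueps-u_*\|_{L^\infty(\R)} .
\end{align*}

\step5
Suppose that $H_*(\R)=H_0^1(\R)$. Then $|u_*|\le w_0^\R\sup|f|$, with equality for $f=1$. By the barrier criterion, $w_0^\R$ tends to zero at $x_0$ exactly when $x_0$ is a regular boundary point for $L$. These points are the same as for the Laplacian and are characterized by Wiener's criterion \cite{LSW,St}.

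\smallskip

Altogether we have obtained

\begin{theorem}\label{thm:zero}
Let (A1)--(A3) hold, $f\in L^\infty(\R)$, and $g=0$. Then $\ueps$ converges to the solution $u_*$ of \eqref{eq:star} in $L^\infty_\loc(\R\times\V)$ and in $L^p(\R\times\V)$, $p<\infty$. It converges in $L^\infty(\R\times\V)$ if, and only if, $u_*$ tends to zero at every visible boundary point. If $H_*(\R)=H_0^1(\R)$, this is the case for all $f$ exactly when every visible point satisfies Wiener's criterion.
\end{theorem}

If $\R$ is locally the region above a continuous graph, then every function in $H^1(\RR^3)$ that vanishes outside $\R$ lies in $H_0^1(\R)$. Moreover, all boundary points are visible, by Step~2. This proves Theorem~\ref{thm:main}(ii). By the maximum principle, the conclusions persist for inflow data that tend to zero uniformly, which is the setting of the question in \cite[Section~7]{ES}.

\section{Quantitative estimates at the boundary}\label{sec:boundary}

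\noindent
In view of \eqref{eq:dual}, the effect of the inflow data is described by the measures $\meps$. We first bound these measures by capacity.

\begin{lemma}\label{lem:cap}
Let $B$ be a ball of radius $r\le1$, and assume that $\weps^U\le N(r+\eps)$ in $2B$ with $N\ge1$. Then every compact set $F\subset\overline B$ satisfies
\begin{align*}
 \meps^U(F\times\V)\preceq N\,r\,\capa(F).
\end{align*}
\end{lemma}
\begin{proof}
Write $w=\weps^U$, and let $h\in C_c^\infty(2B)$ with $h\ge1$ on $F$. Note that $\|h\|\preceq r\|\nabla h\|$, where the norms of $h$ and $\nabla h$ are taken over $2B$.

Let $r\ge\eps$. The adjoint form of \eqref{eq:energy} gives
\begin{align*}
 \eps^{-2}\|hw^\perp\|^2\preceq Nr\|h\|^2+Nr\,\eps^{-1}\|hw^\perp\|\,\|\nabla h\| ,
\end{align*}
so that $\eps^{-1}\|hw^\perp\|\preceq Nr\|\nabla h\|$. By \eqref{eq:dual} with $u=h^2$,
\begin{align*}
 \int h^2\d\meps^U\le\|h\|^2-\frac2\eps(hw^\perp,\vd h)\preceq Nr\|\nabla h\|^2 .
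\end{align*}

Let $r<\eps$. The equation shows that $|\vd w|\preceq N$ in $U\cap2B$. On a chord contained in $2B$, the function $w$ is thus bounded by $CN$ times the length of the chord. On each line, at most one chord begins in $\overline B$ and leaves $2B$. So on each line the sum of $\eps^{-1}w$ over the initial points in $\overline B$ is at most $CN$. A line $\ell$ that meets $F$ satisfies $1\le4r\int_\ell|\nabla h|^2$. Hence these lines have measure at most $4r\|\nabla h\|^2$.

In both cases it remains to minimize over $h$.
\end{proof}

For the rest of this section we consider the Lipschitz box
\begin{align}\label{eq:box}
 D=\{(x',x_3):|x'|<1,\ \psi(x')<x_3<1\},\qquad\psi(0)=0,\quad|\nabla\psi|\le\tfrac1{10},
\end{align}
and assume that $\sigma$ is Lipschitz in $D$ with $|\nabla\sigma|\le1$. All constants depend only on $c$. We write $\weps=\weps^D$, $w_0=w_0^D$, and $d(x)=\dist(x,\partial D)$. Our aim is to bound the maximal function
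\begin{align*}
 N_\eps(y)=\sup_{r\ge\eps}\ \frac1r\,\|\weps\|_{L^\infty(B(y,r))},\qquad y\in\partial D .
\end{align*}

\step1
We use the Rellich--Ne\v cas estimate \cite[Theorem~4.24]{Mc}. It states that, for symmetric Lipschitz coefficients on a Lipschitz domain, an $H_0^1$ solution with source in $L^2$ has its conormal derivative in $L^2$ of the boundary. Thus
\begin{align}\label{eq:rellich}
 \omega^D=j\,\HH|_{\partial D}\qquad\text{with}\qquad\|j\|_{L^2(\partial D)}\preceq1 .
\end{align}
The constant is uniform, because the vector field $x-(0,0,\frac34)$ is uniformly transversal to $\partial D$. For $y\in\partial D$ we have $\capa(\overline{B(y,r)}\setminus D)\succeq r$. Lemma~\ref{lem:cfms} therefore gives
\begin{align}\label{eq:N0}
 \sup_{B(y,r)}w_0\preceq rN_0(y)\quad\text{for all }r>0,\qquad\|N_0\|_{L^2(\partial D)}\preceq1,
\end{align}
where $N_0-1$ is the Hardy--Littlewood maximal function of $j$. It follows that $\|w_0\|^2_{L^2(d<r)}\preceq r^3$. Caccioppoli's inequality, and then interior $H^2$ estimates on dyadic layers, yield
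\begin{align}\label{eq:layer}
 \|\nabla w_0\|^2_{L^2(d<r)}\preceq r\qquad\text{and}\qquad\|\nabla^2w_0\|^2_{L^2(d>r)}\preceq r^{-1}.
\end{align}

\step2
Let $\zeta$ be a cutoff with $\zeta=0$ for $d<\eps$, $\zeta=1$ for $d>2\eps$, and $|\nabla\zeta|\le1/\eps$. We set
\begin{align*}
 w_1=\sigma^{-1}b\cdot\nabla w_0\qquad\text{and}\qquad e=\weps-w_0-\eps\zeta w_1 .
\end{align*}
Then $e\in\VV(D)$ vanishes at terminal points. The velocity average of $\vd(\zeta w_1)$ is $\div(\zeta A\nabla w_0)$. Hence $T_\eps^*e=\eps^{-1}G-S$, where
\begin{align*}
 G&=(1-\zeta)\,\vd w_0+\eps\,(\vd(\zeta w_1))^\perp-\eps^2\gamma\zeta w_1,\\
 S&=\div((1-\zeta)A\nabla w_0)=(1-\zeta)(\gamma w_0-1)-\nabla\zeta\cdot A\nabla w_0 .
\end{align*}
We have $\bar G=0$, and $S=0$ for $d>2\eps$. By \eqref{eq:layer}, $\|G\|\preceq\eps^{1/2}$ and $\|S\|\preceq\eps^{-1/2}$.

\step3
Put $X=\eps^{-1}\|e^\perp\|$. The equation for $e$ and the bound $\|e\|\preceq1$ show that $\|\vd e\|\preceq X+\eps^{1/2}$. If $d(x)<r$, then for a fixed proportion of all directions the chord through $x$ ends within distance $Cr$. Averaging over these directions gives
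\begin{align*}
 |\bar e(x)|\preceq\int_\V\Big(|e^\perp(x,v)|+\int_0^{Cr}\big(1_D|\vd e|\big)(x+sv,v)\d s\Big)\d v .
\end{align*}
Hence $\|e\|_{L^2(d<r)}\preceq r(X+\eps^{1/2})$ for $r\ge\eps$. The adjoint form of \eqref{eq:energy} with $h=1$ now yields
\begin{align*}
 X^2\preceq\|G\|X+\|S\|\,\|e\|_{L^2(d<2\eps)}\preceq\eps^{1/2}X+\eps .
\end{align*}
So $X\preceq\eps^{1/2}$. Using \eqref{eq:layer} for the term $\eps\zeta w_1$, we arrive at
\begin{align}\label{eq:err}
 \|\weps-w_0\|^2_{L^2(d<r)}\preceq\eps r^2\qquad\text{for all }r\ge\eps .
\end{align}

\step4
We apply Lemma~\ref{lem:local} to $\weps$ in the balls $B(y,r)$ with $C_0\eps\le r\le1$ and divide by $r$. For $r\ge1$ we use Lemma~\ref{lem:global} instead. If $C_0$ is large, the last term of Lemma~\ref{lem:local} is absorbed after taking the supremum over $r\ge C_0\eps$. This supremum is at least $N_\eps(y)/C_0$. With \eqref{eq:N0} we get
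\begin{align*}
 N_\eps(y)^2\preceq N_0(y)^2+\sum_r r^{-5}\|\weps-w_0\|^2_{L^2(B(y,r))},
\end{align*}
where $r$ runs through the numbers $2^i\eps\le4$, $i\ge0$. By \eqref{eq:err}, the integral of each summand over $\partial D$ is at most $C\eps/r$. These bounds are summable, which proves

\begin{theorem}\label{thm:max}
Let (A2)--(A3) hold, let $D$ be as in \eqref{eq:box}, and let $|\nabla\sigma|\le1$ in $D$. Then $\|N_\eps\|_{L^2(\partial D)}\preceq1$ uniformly in $\eps$.
\end{theorem}

In particular, the trace of $\weps$ is $O(\eps)$ in $L^2$, whereas the energy estimate gives only $O(\eps^{1/2})$. This is enough to pass to the limit in the boundary layer.

\begin{lemma}\label{lem:box}
In the setting of Theorem~\ref{thm:max}, let $|\phi|\le1$. Let $g$ be a bounded Borel function on $\partial D\times\V$ which is independent of $v$ away from the graph of $\psi$. Then
\begin{align*}
 \int g\d\meps^{D,\phi}\to\int M_ng\d\omega^{D,\phi}\qquad\text{as }\eps\to0 .
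\end{align*}
\end{lemma}
\begin{proof}
The inflow traces $\eps^{-1}\weps^{D,\phi}$ are bounded in modulus by $N_\eps$. Along a subsequence they converge weakly in $L^2$ to some $W^0$, and $N_\eps\rightharpoonup N$. For smooth $\zeta=\zeta(x)$, formula \eqref{eq:dual}, Theorem~\ref{thm:zero}, and the adjoint form of \eqref{eq:flux} give
\begin{align*}
 \int\zeta\d\meps^{D,\phi}\to(\phi-\gamma w_0^{D,\phi},\zeta)-(A\nabla w_0^{D,\phi},\nabla\zeta)=\int\zeta\d\omega^{D,\phi}.
\end{align*}
Hence $\int_\V(\vn)^+W^0\d v$ is the density of $\omega^{D,\phi}$. This proves the claim for $g$ independent of $v$.

For $y=(x',\psi(x'))$ we now set
\begin{align*}
 W_\eps(x',t,v)=\eps^{-1}\weps^{D,\phi}(x',\psi(x')+\eps t,v).
\end{align*}
Then $|W_\eps|\le(1+t)N_\eps(y)$. A further subsequence thus converges weakly in $L^2$ on bounded sets to a function $W$ with $|W|\le(1+t)N(y)$. Let $\eta$ be smooth with compact support in $\{|x'|<1\}\times[0,\infty)\times\V$. We insert $u=\eta(x',(x_3-\psi(x'))/\eps,v)$ in \eqref{eq:dual}. With $J=(1+|\nabla\psi|^2)^{1/2}$ we have $\vd u=\eps^{-1}J(\vn)\partial_t\eta+O(1)$. The limit $\eps\to0$ gives
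\begin{align*}
 \int W\big(J(\vn)\,\partial_t\eta+\sigma(y)(I-K)\eta\big)\d(x',t,v)+\int W^0J(\vn)^+\,\eta|_{t=0}\d(x',v)=0 .
\end{align*}
No derivative in $x'$ occurs here. So for almost every $x'$, and after a rescaling of $t$, the function $W$ solves \eqref{eq:adjmilne} with $W(0,v)=W^0(y,v)$ for $\vn>0$. By Lemma~\ref{lem:milne},
\begin{align*}
 \int_\V(\vn)^+W^0g\d v=M_ng\int_\V(\vn)^+W^0\d v
\end{align*}
almost everywhere on the graph. The resulting limit is independent of the subsequence.
\end{proof}

\section{Convergence for general inflow data}\label{sec:inflow}

\noindent
We return to the set $\R$ and write $w^\phi=w_0^{\R,\phi}$, $\omega^\phi=\omega^{\R,\phi}$, and $\omega=\omega^1$. The corresponding measures for $\hat L=-\div(A_0\nabla\,\cdot\,)$ are denoted by $\hat\omega^\phi$ and $\hat\omega$. For isotropic scattering, $\hat\omega$ is ordinary harmonic measure integrated over the pole. We now assume in addition that
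\begin{itemize}\parskip1ex
 \item[(A4)] $\sigma$ is Lipschitz continuous in a neighbourhood of $\dR$,
 \item[(A5)] $\hat\omega$ is absolutely continuous with respect to $\HH$ and is carried by countably many Lipschitz graphs.
\end{itemize}
Let $\chi$ be a smooth cutoff which equals one near $\dR$ and is supported in the neighbourhood from (A4). The product rule and \eqref{eq:omega} give
\begin{align}\label{eq:freeze}
 \hat L(\chi w^\phi)=h-\sigma\omega^\phi\quad\text{in }\RR^3,\qquad\text{with }h\in L^2(\R).
\end{align}
Thus $\sigma\omega^\phi=\hat\omega^h$. Approximating $h$ by bounded functions shows that $\omega^\phi\ll\hat\omega$. The roles of $L$ and $\hat L$ can be exchanged. So under (A4), the measures $\omega$ and $\hat\omega$ have the same null sets.

From now on, a \emph{graph} is a set $\G=\{x_3=\psi(x')\}$ in some orthonormal coordinates, with $\psi\in C^1(\RR^2)$ and $|\nabla\psi|\le1/10$. Its upward normal is denoted by $n$. Up to an $\HH$ null set, any Lipschitz graph is covered by countably many such graphs. Under (A5), the measure $\omega$ is therefore carried by the intersection $\Sigma$ of $\dR$ with countably many graphs. Each point of $\Sigma$ is given the normal of the first graph that contains it.

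The next lemma is a version of the jump relation for single layer potentials. We use the following result; see \cite[Chapter~20]{Ma} and \cite{To}. If $\mathcal K$ is odd, smooth away from the origin, and homogeneous of degree $-2$, and $\nu$ is a finite signed measure, then $\lim_{r\to0}\int_{|x-y|>r}\mathcal K(y-x)\d\nu(x)$ exists and is finite for $\HH$-almost every point $y$ of a graph.

\begin{lemma}\label{lem:blow}
Let (A1)--(A4) hold, let $0\le\phi\le1$, and let $\G$ be a graph. For $\HH$-almost every $y\in\G\cap\dR$ there are numbers $a_\pm^\phi(y)\ge0$ such that
\begin{align*}
 w_r(z):=\frac{w^\phi(y+rz)}r\to a_+^\phi\,(z\cdot n)^++a_-^\phi\,(-z\cdot n)^+\qquad\text{in }W^{1,1}_\loc(\RR^3)
\end{align*}
as $r\to0$, where $n=n(y)$. The one-sided fluxes $j_\pm^\phi=(n\cdot An)\,a_\pm^\phi$ add up to the density of $\omega^\phi$ with respect to $\HH|_\G$.
\end{lemma}
\begin{proof}
By \eqref{eq:freeze}, we have $\nabla w^\phi=\mathcal K*\nu$ near $\dR$. Here $\nu=h-\sigma\omega^\phi$, and $\mathcal K$ is the gradient of the fundamental solution of $\hat L$. Let $\vartheta$ be the density of the absolutely continuous part of $\nu$ with respect to $\HH|_\G$. Almost every $y\in\G\cap\dR$ has the following three properties: it is a density point of $\G\cap\dR$ in $\G$, the principal value exists at $y$, and the variation of $\nu-\vartheta(y)\HH|_\G$ in $B(y,r)$ is $o(r^2)$.

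For $|z|<\Lambda/2$, we split $\nabla w_r(z)=\int\mathcal K(y+rz-x)\d\nu(x)$ at $|x-y|=\Lambda r$. The inner part converges in $L^1_\loc$ as $r\to0$, because the rescaled measures converge weakly with bounded variation and $\mathcal K\in L^1_\loc$. The outer part differs from the truncated integral at $y$ by $O(|z|/\Lambda)$, because $|\nu|(B(y,s))=O(s^2)$. As $\Lambda$ is arbitrary, $\nabla w_r$ converges in $L^1_\loc$ to a gradient $\nabla w_\infty$, which is homogeneous of degree zero.

The distribution $\hat Lw_\infty$ is $\vartheta(y)$ times the area measure on the tangent plane. So $w_\infty+\vartheta(y)|z\cdot n|/(2n\cdot A_0n)$ is smooth with a homogeneous gradient, and hence affine. The trace of $w^\phi\in H^1_0(\R)$ vanishes on $\G\cap\dR$, and $y$ is a density point of this set. By the trace theorem in $W^{1,1}$, the function $w_\infty$ is therefore constant on the tangent plane, and $w_r\to w_\infty$ if this constant is chosen as zero. Finally, $w_\infty\ge0$ and $(n\cdot A_0n)(a_+^\phi+a_-^\phi)=-\vartheta(y)$.
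\end{proof}

Note that $a_\pm^\phi\le a_\pm:=a_\pm^1$. Let $f\in L^\infty(\R)$, and let $g$ be a bounded Borel function on $\dR\times\V$. We say that a bounded function $Z$ on $\R$ satisfies the \emph{Milne boundary condition} if, for both signs and $\HH$-almost every $y\in\Sigma$ with $a_\pm(y)>0$,
\begin{align}\label{eq:bc}
 \lim_{r\to0}\ \frac1{r^3}\int_{\{x\in\R\cap B(y,r)\,:\,\pm(x-y)\cdot n>0\}}|Z(x)-M_{\pm n}g(y,\cdot)|\d x=0 .
\end{align}
This is the precise meaning of \eqref{eq:da2}.

By Lemmas~\ref{lem:global} and \ref{lem:compact}, any sequence $\eps\to0$ has a subsequence along which $\ueps$ converges to a bounded solution $Z$ of $LZ=f$. In Steps~1--3 we verify \eqref{eq:bc} for $Z$. It suffices to consider the upper side of a single graph $\G$. In Steps~4--5 we show that \eqref{eq:bc} determines $Z$. Constants may now depend on $\R$, on the data, and on the number $\kappa$ below.

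\step1
By Lemma~\ref{lem:blow} and Egorov's theorem, the set $\{y\in\G\cap\dR:a_+(y)>0\}$ is, up to a null set, a countable union of compact sets $E$ with the following property. There is $\kappa\in(0,1)$ such that every $y\in E$ satisfies $\omega(B(y,r))\le r^2/\kappa$ for all $r>0$, and
\begin{align}\label{eq:lower}
 \sup_{B(x,r)}w^1\ge\kappa r\qquad\text{if }r\le\kappa,\ |x-y|=20r,\text{ and }B(x,3r)\text{ lies above }\G .
\end{align}
We fix such a set $E$ and define the measure
\begin{align*}
 \nu=\HH|_{\G\setminus E}+\omega|_{\RR^3\setminus\G}+\d x .
\end{align*}
Then $\nu(B(y,r))\preceq r^2$ for $y\in E$ and $r\le1$. Since $\nu(E)=0$, we even have $\nu(B(y,r))=o(r^2)$ for $\HH$-almost every $y\in E$; see \cite[Chapter~6]{Ma}.

Cover $\RR^3\setminus E$ by Whitney balls $B^i=B(x_i,r_i)$ with $r_i=\dist(x_i,E)/20$, such that the balls $4B^i$ have bounded overlap. If $r_i\le\kappa$ and $B^i$ meets $\{x_3\ge\psi\}$, then
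\begin{align}\label{eq:alpha}
 \alpha_i:=r_i\,\capa\big(\overline{B^i}\setminus\R\big)\preceq\nu(4B^i).
\end{align}
Indeed, if $3B^i$ meets $\G$, then $\alpha_i\preceq r_i^2\preceq\HH(\G\cap4B^i)$, and $4B^i$ is disjoint from $E$. Otherwise $3B^i$ lies above $\G$. In that case \eqref{eq:lower} and Lemma~\ref{lem:cfms} give $\alpha_i\preceq\omega(2B^i)+r_i^3$.

\step2
Put $q(y)=M_{n(y)}g(y,\cdot)$. We fix a Lebesgue point of $q$ in $E$ at which $\nu$ has zero density, and take it as the origin. Thus $\delta(r):=r^{-2}\nu(B_{2r})\to0$ as $r\to0$.

For a fixed small $r$ we dilate by $x\mapsto x/r$ and keep the names of all objects. The source and the absorption coefficient become $O(r^2)$, and $\alpha_i$ and $\nu$ are divided by $r^2$. Let $D$ be the box \eqref{eq:box} over the dilated graph. By (A4), it satisfies the assumptions of Theorem~\ref{thm:max}. We set $U=\R\cap D$ and claim that, uniformly for small $\eps$,
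\begin{align}\label{eq:obst}
 \meps^U\big((\overline D\setminus(\R\cup E))\times\V\big)\preceq\delta(r)^{1/2}.
\end{align}

Only the balls $B^i$ that meet $\overline D$ are relevant. They satisfy $4B^i\subset B_2$, so that $\sum\alpha_i\preceq\delta(r)$ by \eqref{eq:alpha}. Since $E$ is disjoint from $D$, we have $\dist(x_i,\partial D)\le20r_i$. The set $\Delta_i=\partial D\cap30B^i$ therefore satisfies $\HH(\Delta_i)\succeq r_i^2$. With $N_i=1+\inf_{\Delta_i}N_\eps$ we have
\begin{align*}
 \weps^U\le\weps^D\le32N_i(r_i+\eps)\qquad\text{in }2B^i .
\end{align*}
By Lemma~\ref{lem:cap}, the left-hand side of \eqref{eq:obst} is at most $C\sum N_i\alpha_i$.

Let $t>0$. Among the balls $30B^i$ with $N_i>t$, Vitali's lemma selects disjoint ones, indexed by $l$, whose fivefold enlargements cover all of them. By \eqref{eq:alpha} and Theorem~\ref{thm:max},
\begin{align*}
 \sum_{N_i>t}\alpha_i\preceq\sum_l\nu(150B^l)\preceq\sum_lr_l^2\preceq\HH\big(\{y\in\partial D:1+N_\eps(y)>t\}\big)\preceq t^{-2}.
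\end{align*}
Hence $\sum N_i\alpha_i\preceq\int_0^\infty\min\{\delta(r),t^{-2}\}\d t=2\delta(r)^{1/2}$, which proves \eqref{eq:obst}.

\step3
Let $z_\eps$ solve $T_\eps z_\eps=0$ in $D$ with inflow data $(g-q(0))1_E$. In $U$ we consider $e=\ueps-q(0)-z_\eps$. This function is uniformly bounded and satisfies $T_\eps e=O(r^2)$. A chord of $U$ that begins in $E$ has the same initial point as the chords of $\R$ and $D$ that contain it, so $e$ vanishes there. All other initial points lie in $\overline D\setminus(\R\cup E)$ or in $\partial D\setminus E$.

Let $0<\theta<1/2$ and $\phi=1_{U\cap B_\theta}\operatorname{sign}(Z-q(0))$. From \eqref{eq:dual}, \eqref{eq:mono}, and \eqref{eq:obst} we get
\begin{align*}
 |(e,\phi)|\preceq r^2+\delta(r)^{1/2}+\meps^{D,|\phi|}\big((\partial D\setminus E)\times\V\big).
\end{align*}
Moreover, $(z_\eps,\phi)=\int(g-q(0))1_E\d\meps^{D,\phi}$. Letting $\eps\to0$ and using Lemma~\ref{lem:box} twice, we obtain
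\begin{align*}
 \int_{U\cap B_\theta}|Z-q(0)|\d x&\preceq r^2+\delta(r)^{1/2}+\int_E|q-q(0)|\d\omega^D\\
 &\qquad+\omega^D(\G\setminus E)+\omega^{D,|\phi|}(\partial D\setminus\G).
\end{align*}
By \eqref{eq:rellich} and the choice of the origin, the first four terms tend to zero with $r$.

For the last term, let $\zeta$ be smooth with $0\le\zeta\le1$, $\zeta=0$ in $B_{1/2}$, and $\zeta=1$ outside $B_{3/4}$. Let $H\in\zeta+H_0^1(D)$ solve $LH=0$. The boundary H\"older estimate \cite[Theorem~8.27]{GT} gives $|H(x)|\preceq|x|^\beta$, where $\beta>0$ depends only on $c$. The last term is thus at most $\int\zeta\d\omega^{D,|\phi|}=(H,|\phi|)\preceq\theta^{3+\beta}$. In the original variables, and with $\rho=\theta r$, this shows that
\begin{align*}
 \limsup_{\rho\to0}\ \frac1{\rho^3}\int_{\R\cap B_\rho\cap\{x_3>\psi\}}|Z-q(0)|\d x\preceq\theta^\beta .
\end{align*}
Since $\theta$ is arbitrary and $\G$ is of class $C^1$, condition \eqref{eq:bc} follows.

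\step4
Now let $Z\in H^1_\loc(\R)$ be any bounded solution of $LZ=f$ that satisfies \eqref{eq:bc}. Let $0\le\phi\le1$ and $w=w^\phi$. We exhaust $\R$ by increasing open sets $\R_k\Subset\R$ and write $w_k=w_0^{\R_k,\phi}$ and $\omega_k=\omega^{\R_k,\phi}$. Then $w_k\to w$ in $H^1$, and $\omega_k\to\omega^\phi$ weakly as measures. For $\zeta\in C_c^\infty(\RR^3)$, we test \eqref{eq:omega} for $\R_k$ with $Z\zeta$, and the equation for $Z$ with $w_k\zeta$. The difference is
\begin{align*}
 \int Z\zeta\d\omega_k=(1_{\R_k}\phi Z-fw_k,\zeta)-\big(2ZA\nabla w_k-A\nabla(w_kZ),\nabla\zeta\big).
\end{align*}
Caccioppoli's inequality $\|\eta\nabla Z\|\le C\|\eta\|_{H^1}$, valid for $\eta\in H_0^1(\R)$, shows that $w_kZ\to wZ$ in $H_0^1(\R)$. So the right-hand side converges to
\begin{align}\label{eq:mu}
 \mu(\zeta):=(\phi Z-fw,\zeta)-\big(2ZA\nabla w-A\nabla(wZ),\nabla\zeta\big).
\end{align}
The left-hand side shows that $|\mu(\zeta)|\le\sup|Z|\int|\zeta|\d\omega^\phi$. By (A5), $\mu$ is therefore a measure of the form $\vartheta\,\HH|_\Sigma$. Taking $\zeta=1$ near $\overline\R$ gives
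\begin{align*}
 (Z,\phi)=(f,w)+\int_\Sigma\vartheta\d\HH .
\end{align*}

\step5
To compute $\vartheta$, we insert $\zeta_r(x)=r^{-2}\zeta((x-y)/r)$ in \eqref{eq:mu}. For almost every $y\in\Sigma$ we have $\mu(\zeta_r)\to\vartheta(y)\int_\Pi\zeta\d\HH$, where $\Pi=\{z\cdot n=0\}$. On the other hand, with $Z_r(z)=Z(y+rz)$ and $A_r(z)=A(y+rz)$,
\begin{align*}
 \mu(\zeta_r)=O(r)-\int Z_r\big(2A_r\nabla w_r\cdot\nabla\zeta+w_r\div(A_r\nabla\zeta)\big)\d z .
\end{align*}
The factor in brackets vanishes outside the dilate of $\R$. By Lemma~\ref{lem:blow} and (A4), it converges in $L^1$. An integration by parts shows that the integral of its limit over $\{\pm z\cdot n>0\}$ is $-j_\pm^\phi\int_\Pi\zeta\d\HH$. If $a_\pm^\phi(y)=0$, the limit vanishes on that half-space. Otherwise $a_\pm(y)>0$, and \eqref{eq:bc} allows us to replace $Z_r$ there by $M_{\pm n}g$. Hence $\vartheta=j_+^\phi M_ng+j_-^\phi M_{-n}g$.

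\smallskip

This determines $Z$, so that the whole family $\ueps$ converges. We have thus established

\begin{theorem}\label{thm:inflow}
Let (A1)--(A5) hold, let $f\in L^\infty(\R)$, and let $g$ be a bounded Borel function on $\dR\times\V$. Then the equation $Lu_0=f$ has exactly one bounded solution that satisfies the Milne boundary condition \eqref{eq:bc}. It is given by
\begin{align}\label{eq:limit}
 (u_0,\phi)=(f,w^\phi)+\int_\Sigma\big(j_+^\phi\,M_ng+j_-^\phi\,M_{-n}g\big)\d\HH\qquad\text{for all }0\le\phi\le1 .
\end{align}
The solutions $\ueps$ of \eqref{eq:rte1}--\eqref{eq:rte2} converge to $u_0$ in $L^\infty_\loc(\R\times\V)$ and in $L^p(\R\times\V)$ for all $p<\infty$.
\end{theorem}

In a Lipschitz domain only the inner side contributes, and \eqref{eq:limit} is the usual very weak form of the Dirichlet problem. If $g$ is independent of $v$, the last integral equals $\int g\d\omega^\phi$, and $u_0$ is the Perron solution.

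It remains to deduce Theorem~\ref{thm:main}(i). By \cite[Theorem~1.1]{AHM}, if the harmonic measure of a domain is absolutely continuous with respect to $\HH$ on a boundary set of finite $\HH$ measure, then harmonic almost all of this set is covered by countably many Lipschitz graphs. We apply this to each component of $\R$ and to countably many sets of finite measure that cover $\dR$. Absolute continuity then implies (A5), and Theorem~\ref{thm:inflow} applies.

If absolute continuity fails, there is a compact set $F\subset\dR$ with $\HH(F)=0<\hat\omega(F)$. Then also $\omega(F)>0$. Almost every line misses $F$, so the data $g=0$ and $g=1_F$ produce the same $\ueps$. The integrals of the two Perron solutions differ by $\omega(F)$, so convergence fails for at least one of them. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

\noindent
The space $H_*(\R)$ in Theorem~\ref{thm:zero} cannot be replaced by $H_0^1(\R)$ in general. Let $\R$ be a ball from which a compact set of Hausdorff dimension strictly between one and two has been removed. This set has positive capacity, but almost no line meets it. The functions $\ueps$ therefore converge to the solution in the full ball. This does not happen under (A5). Indeed, comparing Theorems~\ref{thm:zero} and \ref{thm:inflow} for $\sigma=1$ and $g=0$ shows that $u_*\in H_0^1(\R)$ for all bounded $f$, and these functions are dense in $H_*(\R)$. The last assertion of Theorem~\ref{thm:zero} thus applies, with measurable coefficients, to every set that satisfies (A5).

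In \cite{ES}, the scattering operator is only required to be self-adjoint, positive, and contractive on all $L^p(\V)$, with a spectral gap in $L^2(\V)$. In that generality uniform convergence can fail, so some condition like (A3) is needed. To see this, let $S_j=\{v:2^{-j}<1-v_1\le2^{1-j}\}$ for $j\ge0$, and let $u_j$ be the mean of $u$ over $S_j$. With $u_{-1}=u_0$, define
\begin{align*}
 Ku=\tfrac13u_{j-1}+\tfrac12u_j+\tfrac16u_{j+1}\qquad\text{on }S_j .
\end{align*}
Since $|S_j|=2^{-j-1}$, this is a self-adjoint, positive semidefinite Markov operator. It has a spectral gap by the discrete Hardy inequality for geometric weights. Let $\sigma=\gamma=f=1$ and $g=0$, and let $\R$ be a ball in $\{0<x_1<1\}$. For $\eps\le1$, the function that equals $\Phi=2\eps x_1+9(1+\eps^2)^{-j}$ on $S_j$ satisfies
\begin{align*}
 T_\eps\Phi\ge2v_1+6(1+\eps^2)^{-j}\ge1 .
\end{align*}
Hence $0\le\ueps\le\Phi$. For large $j$ this gives $\ueps\le3\eps$ on $\R\times S_j$, whereas the diffusion limit is positive.

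Several questions remain open. Our arguments give no rate of convergence for general inflow data. In Theorem~\ref{thm:inflow}, the coefficient $\sigma$ may be discontinuous in the interior, but we do not know how far (A4) can be weakened. If harmonic measure is singular, as it can be for fractal boundaries, it is not clear whether $\ueps$ has a limit for continuous, velocity dependent $g$. Finally, we have treated only stationary problems with a single speed.

\begin{thebibliography}{99}

\bibitem{AHM} J.~Azzam, S.~Hofmann, J.~M.~Martell, S.~Mayboroda, M.~Mourgoglou, X.~Tolsa, and A.~Volberg. Rectifiability of harmonic measure. \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem{BBGS} C.~Bardos, E.~Bernard, F.~Golse, and R.~Sentis. The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient. \emph{Commun. Math. Sci.} 13 (2015).

\bibitem{BGPS} C.~Bardos, F.~Golse, B.~Perthame, and R.~Sentis. The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation. \emph{J. Funct. Anal.} 77 (1988).

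\bibitem{BSS} C.~Bardos, R.~Santos, and R.~Sentis. Diffusion approximation and computation of the critical size. \emph{Trans. Amer. Math. Soc.} 284 (1984).

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, and G.~C.~Papanicolaou. Boundary layers and homogenization of transport processes. \emph{Publ. Res. Inst. Math. Sci.} 15 (1979).

\bibitem{CFMS} L.~Caffarelli, E.~Fabes, S.~Mortola, and S.~Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.} 30 (1981).

\bibitem{Ch} S.~Chandrasekhar. \emph{Radiative Transfer}. Dover, 1960.

\bibitem{Da} B.~E.~J.~Dahlberg. Estimates of harmonic measure. \emph{Arch. Rational Mech. Anal.} 65 (1977).

\bibitem{DJ} G.~David and D.~Jerison. Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals. \emph{Indiana Univ. Math. J.} 39 (1990).

\bibitem{DV} E.~Dematt\`e and J.~J.~L.~Vel\'azquez. On the diffusion approximation of the stationary radiative transfer equation with absorption and emission. arXiv:2309.11437.

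\bibitem{ES} H.~Egger and M.~Schlottbom. Diffusion asymptotics for linear transport with low regularity. \emph{Asymptot. Anal.} 89 (2014). arXiv:1309.6880.

\bibitem{EGMV} R.~Eymard, T.~Gallou\"et, D.~Maltese, and Y.~Vincent. Trace operator on $H^1(\Omega)$ for general open bounded domains. arXiv:2502.02107.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~F.~Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019).

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988).

\bibitem{GW} Y.~Guo and L.~Wu. $L^2$ diffusive expansion for neutron transport equation. arXiv:2301.11996.

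\bibitem{LK} E.~W.~Larsen and J.~B.~Keller. Asymptotic solution of neutron transport problems for small mean free paths. \emph{J. Math. Phys.} 15 (1974).

\bibitem{LSW} W.~Littman, G.~Stampacchia, and H.~F.~Weinberger. Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{Ma} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Mc} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{Mo} J.~Moser. A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 13 (1960).

\bibitem{OW} Z.~Ouyang and L.~Wu. Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains. arXiv:2609.00698.

\bibitem{Sh} Z.~Shen. Boundary estimates in elliptic homogenization. \emph{Anal. PDE} 10 (2017).

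\bibitem{St} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15 (1965).

\bibitem{To} X.~Tolsa. Jump formulas for singular integrals and layer potentials on rectifiable sets. \emph{Proc. Amer. Math. Soc.} 148 (2020). arXiv:1811.07837.

\bibitem{Wu} L.~Wu. Asymptotic analysis of transport equation in bounded domains. arXiv:2002.02766.

\bibitem{WG} L.~Wu and Y.~Guo. Geometric correction for diffusive expansion of steady neutron transport equation. \emph{Comm. Math. Phys.} 336 (2015).

\end{thebibliography}

\end{document}
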